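\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Self-similar coarsening of the excess mass]{Self-similar coarsening of the excess mass in exchange-driven growth and the mean-field zero-range process}
\author{Claude}
\date{Autonomous unpublished manuscript}

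\begin{document}

\begin{abstract}
We consider the exchange-driven growth model above its critical density, for separable kernels whose critical equilibrium decays like $k^{-b}$ with $b>2$. This class contains the mean-field zero-range process with rates $1+b/k$ and the zeta urn model. For all $b>2$ and all supercritical data of finite mass, we prove that the excess mass is carried by clusters of size of order $\sqrt t$. For $2<b\le225$ we prove that it converges to the universal self-similar profile predicted by Drouffe, Godr\`eche and Camia. The proof splits the solution into a bulk, controlled by its entropy, and a condensate, controlled by a Nash inequality. Scaling limits of the condensate solve a nonlocal Fokker--Planck equation, for which we prove a uniqueness theorem by comparing hazard rates with those of a moving copy of the scaling solution. The upper bound on $b$ enters only through one inequality for the profile.
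\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Exchange-driven growth above the critical density}

In the exchange-driven growth model \cite{BK}, a cluster of size $k\ge1$ passes a monomer to a cluster of size $l\ge0$ at rate $K(k,l)$. The fractions $c_k$ of clusters of size $k\ge0$ evolve by
\begin{equation}\label{EDG}\tag{EDG}
\dot c_k=I_{k-1}-I_k,\qquad I_k=\sum_{l\ge1}\bigl(K(l,k)c_lc_k-K(k+1,l-1)c_{k+1}c_{l-1}\bigr),
\end{equation}
with $I_{-1}=0$. The quantities $\sum_kc_k=1$ and $\sum_kkc_k=\rho<\infty$ are conserved. The system is the mean-field limit of a particle system on the complete graph \cite{GJ}, and its well-posedness is treated in \cite{Es,S}.

Two mechanisms of coarsening occur. If $K(k,0)=0$, empty sites stay empty and all the mass moves to larger clusters. For $K(k,l)=(kl)^\lambda$, Eichenberg and Schlichting \cite{ES} proved that this happens in a self-similar way, using a time-change that makes the equation linear. Under detailed balance there can instead be a critical density $\rho_c<\infty$. Solutions with $\rho>\rho_c$ then converge to the critical equilibrium, and the excess mass $\rho-\rho_c$ escapes to infinity \cite{S,EV}. How it escapes is listed as an open problem in \cite{S}, and whether it does so self-similarly is asked in \cite[Section 1.1]{ES}.

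We study this question for the kernels
\begin{equation}\label{e:K}
K(k,l)=d_ka_l,\qquad a_k=1+\frac\alpha k+O(k^{-1-\nu}),\qquad d_k=1+\frac{\alpha+b}k+O(k^{-1-\nu}),
\end{equation}
where $b>2$, $\alpha\in\R$, $\nu\in(0,1]$, and all coefficients are positive except $d_0=0$. The main example is the condensing zero-range process \cite{Ev,GSS}, with $a_k=1$ and $d_k=1+b/k$. Another is the zeta urn model \cite{DGC,GL}, with $d_k=1$ and $a_k=(\frac{k+1}{k+2})^b$. The critical equilibrium is the probability distribution $\omega$ with
\[
a_k\omega_k=d_{k+1}\omega_{k+1}.
\]
It is comparable to $(1+k)^{-b}$, so that $\rho_c=\sum_kk\omega_k$ is finite. Throughout, $c$ is a solution of \eqref{EDG} with kernel \eqref{e:K} and excess mass
\[
m=\rho-\rho_c\in(0,\infty).
\]
Nothing else is assumed about the initial data. The kernels \eqref{e:K} satisfy the hypotheses of the two main theorems of \cite{S}. From these we use that $c$ exists globally, is unique, and satisfies
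\begin{equation}\label{e:weak}
c_k(t)\to\omega_k\qquad\text{as }t\to\infty,\text{ for every }k\ge0 .
\end{equation}

Drouffe, Godr\`eche and Camia \cite{DGC} and Godr\`eche and Luck \cite{GL} for the urn model, and Godr\`eche \cite{G} for the zero-range process, predicted that large clusters have size of order $\sqrt t$ and follow a profile depending only on $b$. Their formal arguments agree well with simulations, see also \cite{JG}. To our knowledge, neither the rate nor the profile has been justified rigorously. The rigorous results on coarsening in this zero-range process \cite{BJL,ABCJ,BCL} concern a fixed finite number of sites. Related work on kinetic equations includes the derivation of Lifshitz--Slyozov--Wagner dynamics from the Becker--D\"oring equations \cite{N}, coarsening bounds for a diffusive version of these dynamics \cite{C}, and stability results for simplified versions \cite{CN}.

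To separate the large clusters from the tail of $\omega$, we cut at size $t^{1/b}\ll\sqrt t$ and define their average size by
\[
\ell(t)=\frac{\sum_{k>t^{1/b}}k\,c_k(t)}{\sum_{k>t^{1/b}}c_k(t)} .
\]
Our first result gives the predicted rate in the whole condensing range.

\begin{thm}[Coarsening rate]\label{thm:rate}
Let $b>2$. There are positive constants $C_1,C_2,t_0$ such that
\[
C_1\sqrt t\le\ell(t)\le C_2\sqrt t\qquad\text{for all }t\ge t_0 .
\]
The whole excess mass is located on this scale:
\[
\lim_{R\to\infty}\limsup_{t\to\infty}\,\Bigl|\,m-\sum_{\sqrt t/R\le k\le R\sqrt t}k\,c_k(t)\Bigr|=0 .
\]
\end{thm}

The profile is not explicit. It is determined by an eigenvalue problem on $\R_+=(0,\infty)$.

\begin{prop}[Scaling profile]\label{prop:profile}
For every $b>2$ there is exactly one $A=A_b\in\R$ for which
\begin{equation}\label{e:profile}
\cG''+w\,\cG'+\tfrac12\cG=0,\qquad w(y)=\frac by-A+\frac y2,
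\end{equation}
has a positive, bounded and integrable solution on $\R_+$. With the normalization $\int_0^\infty\cG\dd y=1$, this solution $\cG_b$ is unique. Moreover, $A_b>0$ and $g_b=-\cG_b'>0$.
\end{prop}

The function $g_b$ has first moment one and solves $g''+wg'+(1-b/y^2)g=0$, which is the equation found in \cite{DGC,GL,G}. Let $\cC$ be the space of continuous functions $\varphi$ on $[0,\infty)$ for which $\varphi(x)/(1+x)$ is bounded. We define the scaling function and the supersaturation by
\[
s(t)=\sqrt{\bar a\,t}\quad\text{with }\bar a=\sum_ka_k\omega_k,\qquad\qquad u=\frac{\sum_kd_kc_k}{\sum_ka_kc_k}-1 .
\]
For the zero-range process, $\bar a=1$ and $1+u$ is the mean jump rate.

\begin{thm}[Self-similar behavior]\label{thm:main}
Let $2<b\le225$. Then for every $\varphi\in\cC$
\[
\lim_{t\to\infty}\ s(t)\sum_{k>t^{1/b}}\varphi\Bigl(\frac k{s(t)}\Bigr)c_k(t)=m\int_0^\infty\varphi(x)\,g_b(x)\dd x .
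\]
Furthermore,
\[
\lim_{t\to\infty}\frac{\ell(t)}{s(t)}=\frac1{\cG_b(0)}\qquad\text{and}\qquad\lim_{t\to\infty}\frac{s(t)}t\int_0^tu(t')\dd t'=2A_b .
\]
\end{thm}

The last limit is the time-integrated form of the prediction $u(t)\sim A_b/s(t)$. The profile does not depend on the tail of the initial data, in contrast to the classical Lifshitz--Slyozov--Wagner equation \cite{NP}.

\begin{rem}\label{rem:range}
We do not prove convergence for $b>225$. The restriction is used only to verify the inequality $\theta_b<\frac12$ for the number $\theta_b$ in \eqref{e:theta}, and Theorem~\ref{thm:main} holds whenever this inequality does. A formal expansion suggests that it fails for very large $b$, so the remaining range probably needs a further idea. The simulations of coarsening in \cite{G,JG} use $b=4$.
\end{rem}

\subsection{Time-change and splitting into bulk and condensate}

We pass to the time variable
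\begin{equation}\label{e:tau}
\tau(t)=\int_0^t\sum_ka_kc_k(t')\dd t'=(\bar a+o(1))\,t ,
\end{equation}
where the asymptotics follows from \eqref{e:weak}. From now on the new time is again called $t$. With $z=1+u$, the equation reads
\begin{equation}\label{BD}\tag{BD}
\dot c_k=J_{k-1}[c]-J_k[c],\qquad J_k[p]=z\,a_kp_k-d_{k+1}p_{k+1},\qquad J_{-1}=0 .
\end{equation}
The function $z$ is positive and bounded, and $u(t)\to0$ by \eqref{e:weak}. Unlike in \cite{ES}, the equation is still nonlinear, because $z$ depends on $c$. Below, $z$ always denotes the function belonging to $c$, so that $J_k[p]$ is linear in $p$.

The condensate occupies only a fraction $t^{-1/2}$ of the sites, and the bulk could in principle feed it with new clusters. The next result excludes this. It describes the condensate by the absorbed problem
\begin{equation}\label{AP}\tag{AP}
\dot q_k=J_{k-1}[q]-J_k[q]\quad\text{for }k>k_0,\qquad q_k=0\quad\text{for }k\le k_0,
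\end{equation}
and measures the bulk by the relative entropy
\[
\cH[p]=\sum_k\Bigl(p_k\log\frac{p_k}{\omega_k}-p_k+\omega_k\Bigr).
\]
We write $\del^+q_k=q_{k+1}-q_k$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the kernel, the solution and fixed parameters, but not on $k$, $t$ or $T$. If both $X\lesssim Y$ and $Y\lesssim X$ hold, we write $X\approx Y$.

\begin{thm}[Bulk and condensate]\label{thm:split}
Let $b>2$. There are $k_0\in\N$ and $\gamma>0$ with the following property. For every $M\ge2$ and all large $T$, one can write $c=p+q$ on $[T,MT]$, where $p,q\ge0$, $q$ solves \eqref{AP}, and
\begin{equation}\label{e:split}
\cH[p(t)]\le T^{-\frac12-\frac\gamma4},\qquad\|q(t)\|_2^2+\int_T^{MT}\|\del^+q\|_2^2\dd t'\lesssim T^{-\frac32}.
\end{equation}
In addition,
\begin{equation}\label{e:sharp}
\sup_{t\ge1}\int_t^{2t}u^2\dd t'<\infty\qquad\text{and}\qquad\lim_{R\to\infty}\sup_{t\ge1}\sum_{k>R\sqrt t}k\,c_k(t)=0 .
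\end{equation}
\end{thm}

\subsection{Continuum equation and its scaling solution}

On the scale $k\approx\sqrt t$, diffusion, attraction and supersaturation are of the same order. The limit problem is
\begin{equation}\label{CP}\tag{CP}
\del_tf=\del_x\Bigl(\del_xf+\Bigl(\frac bx-v(t)\Bigr)f\Bigr),\qquad f(t,0)=0,\qquad\int_0^\infty xf(t,x)\dd x=m ,
\end{equation}
in which the unknown function $v$ enforces the mass constraint.

\begin{defn}\label{def:source}
A source solution of \eqref{CP} consists of $v\in L^2_{\rm loc}(\R_+)$ and a nonnegative $f\in C(\R_+;L^2(\R_+))\cap L^2_{\rm loc}(\R_+;H^1_0(\R_+))$ such that the equation holds in distributions, the constraint holds for all $t>0$, and
\[
\sup_{t>0}\int_t^{2t}v^2\dd t'<\infty,\qquad\lim_{t\to0}\int_\eps^\infty xf(t,x)\dd x=0\quad\text{for all }\eps>0 .
\]
\end{defn}

\begin{thm}[Scaling limit]\label{thm:limit}
Let $b>2$ and $n_T\approx T^{1/b}$. Every sequence $T\to\infty$ has a subsequence along which, for some source solution $(f,v)$, we have $\sqrt T\,u(T\,\cdot)\rightharpoonup v$ in $L^2_{\rm loc}(\R_+)$ and
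\[
\sqrt T\sum_{k>n_T}\varphi\Bigl(\frac k{\sqrt T}\Bigr)c_k(Tt)\to\int_0^\infty\varphi(x)f(t,x)\dd x\qquad\text{for all }t>0,\ \varphi\in\cC .
\]
\end{thm}

It remains to classify source solutions. We introduce the hazard rate $r$ of the profile, its logarithmic slope $h$, and a number $\theta_b$:
\begin{equation}\label{e:theta}
r=\frac{g_b}{\cG_b},\qquad h(y)=\frac{y\,r'(y)}{r(y)},\qquad\theta_b=\sup_{y>0}\frac{b\,(h(y)-1)_+^2}{4\,y^2\,h(y)} .
\end{equation}
We will see that $h>0$.

\begin{thm}[Uniqueness of source solutions]\label{thm:unique}
If $\theta_b<\frac12$, then every source solution of \eqref{CP} is given by
\[
f(t,x)=\frac mt\,g_b\Bigl(\frac x{\sqrt t}\Bigr),\qquad v(t)=\frac{A_b}{\sqrt t}.
\]
\end{thm}

\begin{prop}\label{prop:theta}
For $2<b\le225$ we have $\theta_b<\frac12$.
\end{prop}

The idea behind Theorem~\ref{thm:unique} is that a wrong value of $v$ translates the distribution. We therefore compare the hazard rate of $f$ with that of a translate of the scaling solution, and let the translation absorb $v-A_b/\sqrt t$. The drift $b/x$ is not translation invariant, but the resulting error is compensated if the translation is amplified like $t^{\theta_b}$. For $\theta_b<\frac12$ this is slower than the growth of the clusters. Whenever the translation returns to zero, the mass constraint determines the sign of $v-A_b/\sqrt t$, and this forces $v=A_b/\sqrt t$.

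\subsection*{Outline}
Section~\ref{S:discrete} treats \eqref{BD}. Entropy estimates give bounds that are sharp up to factors $t^{o(1)}$. These suffice to construct the splitting, which removes the loss and yields Theorems~\ref{thm:split} and~\ref{thm:rate}. Section~\ref{S:limit} contains the passage to \eqref{CP} and the analysis of the profile. In Section~\ref{S:conv} we prove the comparison principle for hazard rates and deduce Theorems~\ref{thm:unique} and~\ref{thm:main}.

\section{Analysis of the discrete equation}\label{S:discrete}

With $\Delta\phi_k=\phi_{k+1}-2\phi_k+\phi_{k-1}$, the generator associated with \eqref{BD} is
\begin{equation}\label{e:L}
L\phi_k=d_k\Delta\phi_k+(za_k-d_k)\del^+\phi_k,\qquad za_k-d_k=u-\frac bk+O\Bigl(\frac{|u|+k^{-\nu}}k\Bigr).
\end{equation}
The same expansion holds for $za_k-d_{k+1}$. We fix
\[
\delta=\tfrac12\min\{1,b-2\},\qquad\gamma=\delta/20 .
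\]
A bound $X\le t^{a+o(1)}$ means that for each $\eps>0$ we have $X\le t^{a+\eps}$ for all large $t$.

\subsection{Entropy and dissipation}

For a sequence $p$ with $0\le p\le c(t)$, set
\[
\cE[p]=\|\sqrt p-\sqrt\omega\|_2^2,\qquad\cD[p]=\sum_k\bigl(\sqrt{d_{k+1}p_{k+1}}-\sqrt{za_kp_k}\bigr)^2 .
\]
We have $(\sqrt x-1)^2\le x\log x-x+1\lesssim(\sqrt x-1)^2\log(2+x)$ and $p_k/\omega_k\lesssim(1+k)^b$. Together with H\"older's inequality and the bound on the first moment, this gives for every $\eps\in(0,1)$
\begin{equation}\label{e:HE}
\cE[p]\le\cH[p]\lesssim\sum_k(\sqrt{p_k}-\sqrt{\omega_k})^2\log(2+k)\lesssim_\eps\cE[p]^{1-\eps}.
\end{equation}
The same bounds show that the series defining $\cH[p]$ converges uniformly over such $p$.

\begin{lem}\label{lem:entropy}
Let $0<p\le c$ solve $\dot p_k=J_{k-1}[p]-J_k[p]+j\,\delta_{k,k_0}$ with continuous $j\ge0$. Then, in time-integrated form,
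\[
\ddt\cH[p]+\cD[p]\le\log z\,\sum_kJ_k[p]+j\log\frac{p_{k_0}}{\omega_{k_0}} .
\]
\end{lem}

\begin{proof}
Let $\eta=p/\omega$, so that $J_k[p]=a_k\omega_k(z\eta_k-\eta_{k+1})$. For $n>k_0$, the part of $\cH[p]$ with $k\le n$ has derivative
\[
\sum_{k<n}J_k[p]\log\frac{\eta_{k+1}}{z\eta_k}+\log z\sum_{k<n}J_k[p]+j\log\eta_{k_0}-J_n[p]\log\eta_n .
\]
In the first sum we use $(x-y)\log(x/y)\ge(\sqrt x-\sqrt y)^2$. The last term is at most $C(\omega_n+n^{-1}\log n)$, because $\eta_n\log\eta_n\ge-1$, $\eta_n\le1/\omega_n$ and $p_{n+1}\le\rho/n$. Integrate in time and let $n\to\infty$.
\end{proof}

The next lemma says that small dissipation forces the small clusters to be close to a local equilibrium. Estimates of this type were used for the Becker--D\"oring equations by Niethammer \cite{N}.

\begin{lem}\label{lem:hardy}
There is a constant $K_0$ such that the following holds for $0\le p\le c(t)$. Let $\pi_k=p_0z^k\omega_k/\omega_0$ if $ku\le K_0$ and $\pi_k=0$ otherwise, and let $\xi=\sqrt p-\sqrt\pi$. Then
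\begin{equation}\label{e:xi}
\pi_k\lesssim\omega_k,\qquad\xi_k^2\lesssim k\,\cD[p],\qquad u^2\|\xi\|_2^2\lesssim\cD[p].
\end{equation}
Moreover, for all $n\in\N$, and also for $n=\infty$ if $u\neq0$,
\begin{equation}\label{e:local}
\sum_{k\le n}(\sqrt{p_k}-\sqrt{\omega_k})^2\lesssim\min\{n^2,u^{-2}\}\,\cD[p]+|u|^{1+\delta}+n^{1-b}+\Bigl(1-\sum_{k\le n}p_k\Bigr)^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $|a_l-d_l|\lesssim1/l$, we can choose $K_0$ such that $za_l-d_l\ge ua_l/2$ whenever $lu>K_0$. The first bound follows from $z^k\le e^{ku}$.

Let $e_k=\sqrt{d_{k+1}p_{k+1}}-\sqrt{za_kp_k}$. We have $\xi_0=0$, and $\sqrt{d_{k+1}}\,\xi_{k+1}=\sqrt{za_k}\,\xi_k+e_k$ as long as $(k+1)u\le K_0$. Hence, for $ku\le K_0$,
\[
|\xi_k|\le\sum_{i<k}\Bigl(\frac{z^{k-i-1}\omega_k}{d_{i+1}\omega_{i+1}}\Bigr)^{1/2}|e_i|\lesssim\sum_{i<k}z^{(k-i-1)/2}|e_i| .
\]
The Cauchy--Schwarz inequality gives $\xi_k^2\lesssim k\cD[p]$ for these $k$. If $u\le0$, this covers all $k$, and the last bound in \eqref{e:xi} follows from Young's convolution inequality.

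Let $u>0$. The indices $k\le K_0/u$ contribute at most $C\cD[p]/u^2$ to $\|\xi\|_2^2$. For $k>K_0/u$ put $S=\sum_{l\ge k}a_lp_l$ and $S'=\sum_{l>k}d_lp_l$. The triangle inequality in $\ell^2$ gives $|\sqrt{zS}-\sqrt{S'}|\le\sqrt{\cD[p]}$. By the choice of $K_0$,
\[
a_kp_k+\tfrac12uS\le zS-S'\le2\sqrt{zS\,\cD[p]} .
\]
Thus $S\lesssim\cD[p]/u^2$ and $p_k\lesssim\cD[p]/u\lesssim k\cD[p]$. This proves \eqref{e:xi}.

With $\beta=\sqrt{p_0/\omega_0}$ we have $(\sqrt{\pi_k}-\beta\sqrt{\omega_k})^2\lesssim\omega_k\min\{1,k|u|\}^2\le\omega_k(k|u|)^{1+\delta}$. This is summable because $\delta<b-2$. Therefore $\|\sqrt p\,\mathbf 1_{k\le n}-\beta\sqrt\omega\|_2^2$ is controlled by the first three terms on the right of \eqref{e:local}. Since $\|\sqrt\omega\|_2=1$, so is $(\beta-(\sum_{k\le n}p_k)^{1/2})^2$, and \eqref{e:local} follows.
\end{proof}

\subsection{Almost sharp bounds}

In this subsection $\cE=\cE[c(t)]$ and $\cD=\cD[c(t)]$. The distance that a cluster can travel up to time $t$ is measured by
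\[
\Lambda(t)=1+\sqrt t+\int_0^t|u|\dd t' .
\]
We fix a smooth function $\chi$ with $0\le\chi(x)\le x$, $\chi=0$ on $[0,\frac12]$ and $\chi(x)=x$ for $x\ge1$.

\begin{lem}\label{lem:tight}
We have
\begin{equation}\label{e:tight}
\lim_{R\to\infty}\sup_{t\ge0}\sum_{k>R\Lambda(t)}k\,c_k(t)=0 .
\end{equation}
For all large $t$,
\begin{equation}\label{e:three}
\cE\gtrsim\frac1\Lambda,\qquad u^2+\cE^2\lesssim\Lambda\cD,\qquad|u|\lesssim\Bigl(\frac\cD\cE\Bigr)^{1/2}+\Lambda\,\cD\,\cE^{-\frac1{1+\delta}} .
\end{equation}
\end{lem}

\begin{proof}
For $n\ge4$ let $\phi_k=n\chi(k/n)$. By \eqref{e:L}, $|L\phi_k|\lesssim(|u|+1/n)\mathbf 1_{k\ge n/4}$. Hence $|\ddt\sum\phi_kc_k|\lesssim(|u|+1/n)/n$. With $n=R\Lambda(t)$, the sum in \eqref{e:tight} is at most $\sum_{k>R/2}kc_k(0)+C/R$.

Fix $R$ such that this sum never exceeds $m/4$. If $\eta\ge0$ is any sequence with $\sum k\eta_k\le\rho_c+m/2$, then
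\[
(\rho_c+\tfrac34m)^{1/2}\le\Bigl(\sum_{k\le R\Lambda}kc_k\Bigr)^{1/2}\le(\rho_c+\tfrac12m)^{1/2}+(R\Lambda)^{1/2}\|\sqrt c-\sqrt\eta\|_2 ,
\]
so $\|\sqrt c-\sqrt\eta\|_2^2\gtrsim1/\Lambda$. The choice $\eta=\omega$ gives $\cE\gtrsim1/\Lambda$. For large $t$ we may also take $\eta=\pi$ from Lemma~\ref{lem:hardy} with $p=c$, because $\sum k\pi_k\to\rho_c$ by \eqref{e:weak} and dominated convergence. Then \eqref{e:xi} gives $u^2\lesssim\Lambda\cD$.

Since $\sum_{k>n}(c_k+\omega_k)\lesssim1/n$, estimate \eqref{e:local} implies $\cE\lesssim n^2\cD+|u|+1/n$. Taking $n=\lceil C/\cE\rceil$ with $C$ large, we find $\cE^2\lesssim\cD/\cE+u^2\lesssim\Lambda\cD$.

Finally, \eqref{e:local} with $n=\infty$ gives $\cE\lesssim\cD/u^2+|u|^{1+\delta}$. So either $u^2\lesssim\cD/\cE$, or $|u|\gtrsim\cE^{1/(1+\delta)}$. In the second case we divide $u^2\lesssim\Lambda\cD$ by $|u|$.
\end{proof}

The following argument is in the spirit of Kohn and Otto \cite{KO}.

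\begin{prop}\label{prop:rough}
We have $\Lambda(t)\le t^{\frac12+o(1)}$ and $\int_t^\infty\cD\dd t'\le t^{-\frac12+o(1)}$.
\end{prop}

\begin{proof}
Let $Y(t)=\int_t^\infty\cD\dd t'$. All rates in \eqref{BD} are positive, so $c(t)>0$ for $t>0$. Also $\sum_kJ_k[c]=0$. Lemma~\ref{lem:entropy} and \eqref{e:HE} therefore give $Y\le\cH[c]\lesssim_\eps\cE^{1-\eps}$. Since $\cD=-\dot Y$, it follows that
\[
\int_1^\infty\cD\,\cE^{-\vartheta}\dd t<\infty\qquad\text{for every }\vartheta\in(0,1).
\]
With $\cE\gtrsim1/\Lambda$ we deduce $\int_{t_0}^t\cD/\cE\dd t'\lesssim_\eps\Lambda(t)^{2\eps}$. Choose $t_0$ so large that $\int_{t_0}^\infty\cD\,\cE^{-1/(1+\delta)}\dd t$ is small. Integrating the last bound in \eqref{e:three} then yields
\[
\Lambda(t)\le\Lambda(t_0)+C_\eps\sqrt t\,\Lambda(t)^\eps+\tfrac12\Lambda(t).
\]
This is the first claim. Now $-\dot Y\gtrsim\cE^2/\Lambda\gtrsim_\eps Y^{2+\eps}t^{-\frac12-\eps}$ for every $\eps>0$, and integration gives the second.
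\end{proof}

\subsection{Decay for the absorbed problem}

As in \cite{ES}, decay is obtained by Nash's method \cite{Na}. Here it applies because the unknown drift $u$ drops out of the $\ell^2$ estimate to leading order, and the drift $-b/k$ has a favorable sign.

\begin{lem}\label{lem:nash}
There are $k_0\in\N$ and $t_0$ such that every solution $q$ of \eqref{AP} on $[t_1,\infty)$ with $t_1\ge t_0$ and $0\le q\le c$ satisfies
\begin{equation}\label{e:nash}
\ddt\|q\|_2^2\le-\|\del^+q\|_2^2,\qquad\|q(t)\|_2^2\lesssim(t-t_1)^{-\frac32}.
\end{equation}
Furthermore, with $N=\sum_kq_k$,
\begin{equation}\label{e:interp}
N\lesssim\|q\|_2^{2/3},\qquad\sum_k\frac{q_k}k\lesssim N^{1/3}\|\del^+q\|_2^{2/3}.
\end{equation}
\end{lem}

\begin{proof}
Summation by parts gives
\[
\ddt\|q\|_2^2=-\sum_{k\ge k_0}(za_k+d_{k+1})(\del^+q_k)^2+\sum_{k\ge k_0}(za_k-d_{k+1})(q_{k+1}^2-q_k^2).
\]
Insert the expansion \eqref{e:L} in the second sum. The part containing $u-b/k$ is nonpositive, since $u-b/k$ increases in $k$ and $q_{k_0}=0$. By Hardy's inequality $\sum(q_k/k)^2\le4\|\del^+q\|_2^2$, the rest is at most $C(|u|+k_0^{-\nu})\|\del^+q\|_2^2$. For large $k_0$ and $t_0$ we obtain the first claim.

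Since $q_k\le\sqrt k\,\|\del^+q\|_2$, splitting the sums at any $n>0$ gives
\begin{gather*}
\|q\|_2^2\le n^2\|\del^+q\|_2^2+\rho\,n^{-1/2}\|\del^+q\|_2,\\
N\le\sqrt n\,\|q\|_2+\frac\rho n,\qquad\sum_k\frac{q_k}k\le2\sqrt n\,\|\del^+q\|_2+\frac Nn .
\end{gather*}
Optimizing in $n$ yields \eqref{e:interp} and $\|q\|_2^2\lesssim\|\del^+q\|_2^{6/5}$. Hence $y=\|q\|_2^2$ satisfies $-\dot y\gtrsim y^{5/3}$, which gives the decay.
\end{proof}

\subsection{Bulk and condensate: Proof of Theorem \ref{thm:split}}

Let $T$ be large and $n=\lceil T^{\frac12-\gamma}\rceil$. By the choice of $\gamma$,
\begin{equation}\label{e:n}
n^{1-b}+n^{-2}+n^{-1-\delta}+Tn^{-3-\delta}\lesssim T^{-\frac12-2\gamma}.
\end{equation}

\emph{Step 1: Definition of the splitting.} By Proposition~\ref{prop:rough} there is $t_1\in[T/4,T/2]$ with $\cD[c(t_1)]\le T^{-\frac32+o(1)}$. By \eqref{e:three}, $|u(t_1)|\le T^{-\frac12+o(1)}$. Apply Lemma~\ref{lem:hardy} to $c(t_1)$, and choose $C_0\ge1$ independent of $T$ such that $C_0\omega\ge4\pi$ and $C_0\omega_k\ge1$ for $k\le k_0$. Let $q\ge0$ solve \eqref{AP} with
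\[
q(t_1)=(c(t_1)-C_0\omega)_+ ,
\]
and let $p=c-q$. Then $p$ solves the equation in Lemma~\ref{lem:entropy} with $j=d_{k_0+1}q_{k_0+1}=-\dot N$. In particular $p>0$.

Wherever $q_k(t_1)>0$ we have $q_k\le c_k\le4\xi_k^2\lesssim k\,\cD[c(t_1)]$. Therefore $\|q(t_1)\|_2^2\lesssim\rho\,\cD[c(t_1)]$, and Lemma~\ref{lem:nash} gives
\begin{equation}\label{e:qrough}
N\le T^{-\frac12+o(1)},\qquad\int_{t_1}^\infty\|\del^+q\|_2^2\dd t\le T^{-\frac32+o(1)}.
\end{equation}
Write $H(t)=\cH[p(t)]$, which is continuous. At time $t_1$ we have $|\sqrt p-\sqrt\omega|\le|\sqrt c-\sqrt\omega|$ and $p\le C_0\omega$. We use the first bound with \eqref{e:local} for $k\le n$, and the second for $k>n$. By \eqref{e:HE} and \eqref{e:n},
\begin{equation}\label{e:Hinit}
H(t_1)\le T^{-\frac12-2\gamma+o(1)}.
\end{equation}
Let $t_2\in(t_1,MT]$ be maximal such that
\begin{equation}\label{e:boot}
H\le T^{-\frac12-\frac\gamma4}\qquad\text{on }[t_1,t_2].
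\end{equation}
In Steps 2--4 we work on $[t_1,t_2]$ and show that $t_2=MT$.

\emph{Step 2: Control of $u$ on short intervals.} We have $1/\Lambda\lesssim\cE[c]\le2N+2H$. By \eqref{e:boot} and Proposition~\ref{prop:rough},
\begin{equation}\label{e:Nlow}
N\gtrsim1/\Lambda\ge T^{-\frac12-o(1)}.
\end{equation}
Next, \eqref{e:L} gives $\sum J_k[p]=-\sum J_k[q]=-uN+O(\sum q_k/k)$. Also $\log(p_{k_0}/\omega_{k_0})\lesssim\sqrt H$. Since $u$ is small, Lemma~\ref{lem:entropy}, Young's inequality and \eqref{e:interp} yield, in time-integrated form,
\begin{equation}\label{e:Hp}
\dot H+\cD[p]+\tfrac12Nu^2\le\cR,\qquad\cR=C\bigl(N^{-1/3}\|\del^+q\|_2^{4/3}+j\sqrt H\bigr).
\end{equation}
Let $I\subset[t_1,t_2]$ be an interval with $|I|\le T^{1-\gamma}$. By H\"older's inequality, \eqref{e:qrough} and \eqref{e:Nlow},
\begin{equation}\label{e:R}
\int_I\cR\dd t\le T^{-\frac56+o(1)}|I|^{\frac13}+T^{-\frac34+o(1)}\le T^{-\frac12-\frac\gamma3+o(1)}.
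\end{equation}
Consequently,
\begin{equation}\label{e:short}
\int_I\bigl(\cD[p]+Nu^2\bigr)\dd t\lesssim T^{-\frac12-\frac\gamma4}\qquad\text{and}\qquad\int_Iu^2\dd t\le1 .
\end{equation}

\emph{Step 3: The bulk produces few large clusters.} Let $\tilde p$ solve the same equation as $p$ for $k<n$, with the same data at $t_1$, and let $\tilde p_k=0$ for $k\ge n$. Then $0\le\tilde p\le p$. The function $P=\sum_k(p_k-\tilde p_k)$ satisfies $\dot P=za_{n-1}\tilde p_{n-1}\ge0$ and $P(t_1)\lesssim n^{1-b}$.

Put $\sigma=3+\delta<b+1$. For some $\kappa>0$ and all $k<n$, \eqref{e:L} and Young's inequality give
\[
L(k^\sigma)\le C|u|k^{\sigma-1}-2\kappa k^{\sigma-2}+C\le(Cu^2-\kappa n^{-2})k^\sigma+C .
\]
Since $j\lesssim1$, the moment $y=\sum k^\sigma\tilde p_k$ satisfies
\[
\dot y+n^\sigma\dot P\le(Cu^2-\kappa n^{-2})\,y+C,\qquad y(t_1)\lesssim n^2 .
\]
By \eqref{e:short}, $\int_s^tu^2\le1+(t-s)T^{\gamma-1}$, and $T^{\gamma-1}=o(n^{-2})$. Gronwall's lemma gives $y\lesssim n^2$. Integrating the inequality once more, we get $n^\sigma(P(t)-P(t_1))\lesssim T$. Thus, by \eqref{e:n},
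\[
\sum_{k\ge n}p_k\le P\lesssim T^{-\frac12-2\gamma}.
\]

\emph{Step 4: Improvement of \eqref{e:boot}.} If $|u|\le1/n$, then \eqref{e:local}, Step 3 and $1-\sum_{k\le n}p_k\le N+P$ show that $\cE[p]\lesssim n^2\cD[p]+T^{-\frac12-2\gamma}$. If $|u|>1/n$, then $\cE[p]\le H\le N\le n^2Nu^2$. Splitting the sum in \eqref{e:HE} at $k=T^2$ gives $H\lesssim\cE[p]\log T+T^{-1}$. In both cases,
\[
H\lesssim\bigl(n^2(\cD[p]+Nu^2)+T^{-\frac12-2\gamma}\bigr)\log T .
\]
Averaging this bound and using \eqref{e:short}, we find in every subinterval of length $T^{1-\gamma}$ a time $s$ with $H(s)\le T^{-\frac12-\gamma}$. By \eqref{e:Hinit}, $s=t_1$ is also such a time. Starting from these times, \eqref{e:Hp} and \eqref{e:R} give $H\le T^{-\frac12-\frac\gamma3+o(1)}$ on $[t_1,t_2]$. This improves \eqref{e:boot}, so $t_2=MT$. Since $t_1\le T/2$, the second bound in \eqref{e:split} follows from \eqref{e:nash}.

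\emph{Step 5: Sharp bounds.} Integrate \eqref{e:Hp} over $[T,2T]$, now using \eqref{e:split} and $N\gtrsim1/\Lambda(2T)$. With $x(T)=\Lambda(T)/\sqrt T\ge1$ we obtain
\[
\int_T^{2T}u^2\dd t\lesssim\Lambda(2T)\Bigl(T^{-\frac12}+\Lambda(2T)^{\frac13}T^{-\frac23}\Bigr)\lesssim x(2T)^{\frac43}.
\]
By the Cauchy--Schwarz inequality, $x(2T)\le x(T)/\sqrt2+Cx(2T)^{2/3}$. Hence $x(2T)\le\frac45x(T)+C$ for all large $T$, and $x$ is bounded on $[1,\infty)$. The last display and \eqref{e:tight} now give \eqref{e:sharp}. \qed

\subsection{Coarsening rate: Proof of Theorem \ref{thm:rate}}

We record consequences of Theorem~\ref{thm:split}, all uniform on $[T,MT]$ as $T\to\infty$. For fixed $R$ we have $\sum_{k\le R\sqrt T}k(\sqrt{p_k}-\sqrt{\omega_k})^2\le R\sqrt T\,\cH[p]\to0$. With \eqref{e:sharp} this gives $\sum kp_k\to\rho_c$. Therefore
\begin{equation}\label{e:massq}
\sum_kkq_k\to m,\qquad N\approx T^{-1/2}.
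\end{equation}
Here the upper bound on $N$ follows from \eqref{e:interp}, and the lower bound from the first statement and \eqref{e:sharp}. If $n_T\approx T^{1/b}$, then since $b>2$,
\[
\sum_{k>n_T}p_k\lesssim\cH[p]+n_T^{1-b}=o(T^{-1/2}),\qquad\sum_{k\le n_T}q_k\le\sqrt{n_T}\,\|q\|_2=o(T^{-1/2}).
\]
Using \eqref{e:sharp} for the range $k>R\sqrt T$, we conclude that for all $\varphi\in\cC$
\begin{equation}\label{e:replace}
\sqrt T\sum_{k>n_T}\varphi\Bigl(\frac k{\sqrt T}\Bigr)c_k=\sqrt T\sum_k\varphi\Bigl(\frac k{\sqrt T}\Bigr)q_k+o(1).
\end{equation}
Take $\varphi=1$ and $\varphi(x)=x$. The clusters above $n_T$ then have number $\approx T^{-1/2}$ and mass $m+o(1)$. Those among them below $\sqrt T/R$ have mass $\lesssim1/R$, and those above $R\sqrt T$ are controlled by \eqref{e:sharp}. In view of \eqref{e:tau}, this proves Theorem~\ref{thm:rate} in the original time. \qed

\section{Scaling limit and scaling profile}\label{S:limit}

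\subsection{Passage to the continuum: Proof of Theorem \ref{thm:limit}}

Fix $M\ge2$ and take the splitting of Theorem~\ref{thm:split} on $[T/M,MT]$. For $t\in[1/M,M]$ let
\[
v_T(t)=\sqrt T\,u(Tt),\qquad\mu_T(t)=\sqrt T\sum_kq_k(Tt)\,\delta_{k/\sqrt T},
\]
and let $f_T(t,\cdot)$ be the piecewise linear function with values $Tq_k(Tt)$ at $k/\sqrt T$. By Theorem~\ref{thm:split}, $v_T$ is bounded in $L^2$ and $f_T$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_{0,x}$. By \eqref{e:massq}, the measures $\mu_T(t)$ have bounded total mass. In particular $\mu_T(t)-f_T(t)\dd x\to0$ against continuous functions of compact support in $[0,\infty)$.

For $\varphi\in C_c^\infty(\R_+)$, Taylor expansion in \eqref{e:L} gives
\[
\ddt\int\varphi\dd\mu_T=\int\Bigl(\varphi''+\Bigl(v_T-\frac bx\Bigr)\varphi'\Bigr)\dd\mu_T+o(1)(1+|v_T|).
\]
Thus $t\mapsto\int\varphi\dd\mu_T(t)$ is equicontinuous. Along a subsequence, $v_T\rightharpoonup v$ in $L^2$, and $f_T(t)\rightharpoonup f(t)$ in $L^2$ uniformly in $t$. This allows us to pass to the limit in the equation, including the product with $v_T$.

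The limit belongs to $L^\infty_tL^2_x\cap L^2_tH^1_{0,x}$. By Hardy's inequality $\del_tf\in L^2_tH^{-1}_x$, so $f$ is continuous in $L^2$. By \eqref{e:sharp}, $\int\varphi\dd\mu_T(t)\to\int\varphi f(t)\dd x$ for all $\varphi\in\cC$. Then \eqref{e:massq} gives the mass constraint, and \eqref{e:replace} gives the stated convergence of $c$.

In particular $f$ does not depend on the splitting, and a diagonal argument in $M$ defines $(f,v)$ for all $t>0$. The last two conditions of Definition~\ref{def:source} are inherited from \eqref{e:sharp}. \qed

\subsection{Construction of the profile: Proof of Proposition \ref{prop:profile}}

The origin is a regular singular point of \eqref{e:profile} with exponents $0$ and $1-b$. The solutions that are bounded near $0$ are therefore the multiples of one entire solution $\Phi_A$ with $\Phi_A(0)=1$, which depends continuously on $A$. Up to the first zero of $\Phi_A$, the function $r=-\Phi_A'/\Phi_A$ satisfies
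\begin{equation}\label{e:riccati}
r'=r^2-wr+\frac12,\qquad r(y)=\frac y{2(b+1)}\Bigl(1+\frac{Ay}{b+2}+O(y^2)\Bigr)\quad\text{as }y\to0 .
\end{equation}
Considering a first zero and a first crossing point, one sees that $r$ is positive and strictly increasing in $A$.

\emph{Existence.} Let $\mathcal A_1$ be the set of $A$ for which $\Phi_A$ has a zero in $\R_+$. Let $\mathcal A_2$ be the set of $A$ for which there is $y_0>0$ with $\Phi_A>0$ on $[0,y_0]$, $r(y_0)<1$ and $\inf_{y\ge y_0}w>2$. Both sets are open. They are disjoint, because for $A\in\mathcal A_2$ equation \eqref{e:riccati} keeps $r$ below $1$ on $[y_0,\infty)$.

The set $\mathcal A_2$ contains $-3$. The set $\mathcal A_1$ contains all large $A$, since then $r'\ge r^2+\frac12$ on $[1,10]$, which forces blow-up. Hence some $A$ lies in neither set. For this value $\Phi_A$ is positive and decreasing, and $r\ge1$ for large $y$, so $\Phi_A$ is integrable.

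\emph{Uniqueness.} Let $\Phi=\Phi_A$ be positive and integrable. We have $(\Phi'+w\Phi)'=-b\Phi/y^2$, so $\Phi'+w\Phi$ has a limit at infinity. The limit is zero, because $(\Phi'+w\Phi)/y$ is integrable on $[1,\infty)$. Thus
\begin{equation}\label{e:integrated}
(w-r)\Phi(y)=b\int_y^\infty\frac{\Phi(x)}{x^2}\dd x ,
\end{equation}
and $0<w-r<b/y$. In particular $r(y)-y/2\to-A$ as $y\to\infty$. Since $r$ increases with $A$, this can hold for only one $A$.

\emph{Further properties.} For this solution we have
\begin{equation}\label{e:r}
0<r'<\frac12,\qquad\frac y2-A<r<\frac y2,\qquad A=b\int_0^\infty\Bigl(1-\frac{\Phi(y)}{\Phi(0)}\Bigr)\frac{\dd y}{y^2}>0 .
\end{equation}
The upper bounds follow from $r<w$ and \eqref{e:riccati}. The formula for $A$ follows by subtracting \eqref{e:integrated} from $b\Phi(y)/y$ and letting $y\to0$. Finally, $r''+(w-2r)r'=-w'r$. So the product of $r'$ with a positive integrating factor is positive near $0$, increases up to $y=\sqrt{2b}$, and strictly decreases afterwards. If it had a zero, $r$ would eventually decrease, contradicting $r>y/2-A$. \qed

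\subsection{The slope of the hazard rate: Proof of Proposition \ref{prop:theta}}

We use the variable $\zeta=y/\sqrt{2b}$, and primes now denote derivatives in $\zeta$. Let
\[
\psi=(\log r)'=\frac h\zeta,\qquad W=\sqrt{2b}\,w=W(1)+\frac{b(1-\zeta)^2}\zeta,\qquad W(1)=2b-\sqrt{2b}\,A .
\]
Equation \eqref{e:riccati} becomes
\begin{equation}\label{e:cosh}
\psi+W=\sqrt{2b}\Bigl(r+\frac1{2r}\Bigr)\ge2\sqrt b .
\end{equation}
Differentiating, dividing by $\psi$ and differentiating again, we obtain
\begin{equation}\label{e:psi}
(\log\psi)''+(W'/\psi)'=\psi(\psi+W).
\end{equation}

We claim that $h\le B$, where $B=1+2\zeta+2\zeta^2$. The ratio $h/B$ tends to $1$ at the origin and, by \eqref{e:r}, to $0$ at infinity. If the claim fails, it has a global maximum $\lambda>1$ at some $\zeta>0$. At this point $\psi$ and $\lambda B/\zeta$ agree to first order, and $(\log\psi)''\le(\log B)''+\zeta^{-2}\le\zeta^{-2}$. Then \eqref{e:psi} gives
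\begin{equation}\label{e:upper}
\zeta(\psi+W)\le\frac1{\lambda B}+\frac{b\,G}{\lambda^2},\qquad G=\frac{(1+\zeta^2)B+\zeta(1-\zeta^2)B'}{B^3}=\frac{1+4\zeta+7\zeta^2-2\zeta^4}{B^3}.
\end{equation}
On the other hand, \eqref{e:cosh} at the point $1$ gives $W(1)\ge2\sqrt b-5\lambda$. Hence
\begin{equation}\label{e:lower}
\zeta(\psi+W)\ge2\sqrt b\,\zeta+b(1-\zeta)^2+\lambda(1-3\zeta+2\zeta^2).
\end{equation}
We have $1/B\le1-2\zeta+2\zeta^2$, since $B\cdot(1-2\zeta+2\zeta^2)=1+4\zeta^4$. We also have $G\le(1-\zeta)^2+\zeta/8$, since
\begin{align*}
\frac{8B^3}\zeta\Bigl((1-\zeta)^2+\frac\zeta8-G\Bigr)&=1+6\zeta+34\zeta^2-32\zeta^3-92\zeta^4-8\zeta^5+72\zeta^6+64\zeta^7\\
&=1+(1-2\zeta^2)^2(6\zeta+18\zeta^2+16\zeta^3)\\
&\qquad+\tfrac14\zeta^2\bigl(1+(3-4\zeta)^2(7+8\zeta)\bigr).
\end{align*}
Combining these bounds with \eqref{e:upper} and \eqref{e:lower}, we arrive at
\[
2\sqrt b-1-\frac b8\le(\lambda-1)\Bigl(3-2\zeta-\frac1\zeta\Bigr).
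\]
The left-hand side is concave in $b$ and at least $\frac78$ on $[2,225]$. The last factor is below $\frac15$, and it is positive only for $\frac12<\zeta<1$. So $\zeta>\frac12$ and $\lambda>5$. Now \eqref{e:cosh}, \eqref{e:upper} and $G\le1$ give
\[
\sqrt b\le\frac15+\frac b{25}\le\frac15+\frac35\sqrt b ,
\]
which is false. This proves $h\le B$.

Since $(h-1)_+^2/h$ is nondecreasing in $h$, we get
\[
\frac{b(h-1)_+^2}{4y^2h}\le\frac{(B-1)^2}{8\zeta^2B}=\frac12\cdot\frac{1+2\zeta+\zeta^2}{1+2\zeta+2\zeta^2}.
\]
This stays away from $\frac12$ outside any neighborhood of $\zeta=0$. As $\zeta\to0$, the left-hand side tends to $bA^2/(4(b+2)^2)$ by \eqref{e:riccati}. From $W(1)\ge2\sqrt b-5>-4$ we obtain $\sqrt{2b}\,A<2(b+2)$, so this limit is also below $\frac12$. \qed

\section{Convergence to the scaling solution}\label{S:conv}

In the first three subsections, $(f,v)$ is a source solution and $F(t,x)=\int_x^\infty f(t,y)\dd y$ is its tail distribution.

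\subsection{Mass constraint and tails}

\begin{lem}\label{lem:F}
We have $F\in L^\infty_{\rm loc}(\R_+;H^1)$ and
\begin{equation}\label{e:F}
\del_tF=\del_x^2F+\Bigl(\frac bx-v\Bigr)\del_xF\in L^2_{\rm loc}(\R_+;L^2).
\end{equation}
For almost every $t$,
\begin{equation}\label{e:v}
v(t)=b\int_0^\infty\Bigl(1-\frac{F(t,x)}{F(t,0)}\Bigr)\frac{\dd x}{x^2}>0 .
\end{equation}
For every $i\in\N$ and all $t,x>0$,
\begin{equation}\label{e:tail}
xF(t,x)\lesssim_i\bigl(\sqrt t/x\bigr)^i .
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $0<F(t,0)\le\|f(t)\|_2+m$ and $\int F\dd x=m$. Let $\phi$ be smooth on $[0,\infty)$, with $\phi(0)=0$ and $\phi''=0$ for large $x$. Testing \eqref{CP} with $\phi$ gives
\[
\ddt\int\phi f\dd x=\int\Bigl(\phi''+\Bigl(v-\frac bx\Bigr)\phi'\Bigr)f\dd x ,
\]
because a cut-off at $x\approx R$ produces an error $O((1+|v|)/R)$. Taking $\phi'\in C_c^\infty(\R_+)$ gives \eqref{e:F}, whose right-hand side is in $L^2$ by Hardy's inequality. Taking $\phi(x)=x$ gives $vF(t,0)=b\int f/x\dd x$, which is \eqref{e:v} by Fubini's theorem.

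Let $Z(t,x)=\sup_{s\le t}\int_x^\infty yf(s,y)\dd y\le m$. We take $\phi(y)=x\chi(y/x)$ and integrate from time $0$. By Definition~\ref{def:source} there is no initial contribution, and $\int_0^tv\lesssim\sqrt t$. Hence $Z(t,x)\lesssim(\sqrt t/x)Z(t,x/2)$ for $x\ge\sqrt t$. The same bound is trivial for $x<\sqrt t$, and iteration gives \eqref{e:tail}.
\end{proof}

\subsection{Comparison of hazard rates}

Formally, the hazard rate $f/F$ is annihilated by the Burgers-type operator
\[
\cP[\tilde r]=\del_t\tilde r-\del_x^2\tilde r-\Bigl(\frac bx-v-2\tilde r\Bigr)\del_x\tilde r+\frac b{x^2}\tilde r .
\]
To avoid dividing by $F$, we state the comparison principle in terms of $f-\tilde rF$.

\begin{lem}\label{lem:comp}
Let $0<s<t_1$, and let $\tilde r\ge0$ be continuous on $[s,t_1]\times[0,\infty)$. Assume that its weak derivatives satisfy $0\le\del_x\tilde r\le C$ and $|\del_t\tilde r|\le\kappa(t)(1+x)$ with $\kappa\in L^2(s,t_1)$. Put
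\[
\Psi=f-\tilde rF,\qquad E_\pm(t)=\int_0^\infty\Psi_\pm(t,x)^2\,e^{-x}\dd x .
\]
\begin{enumerate}
\item If $\cP[\tilde r]\ge0$ in distributions, then $E_+(t_1)\le e^{(1+b/4)t_1}E_+(s)$.
\item If $\cP[\tilde r]\le0$ in distributions and $\tilde r(\cdot,0)=0$, then $E_-(t_1)\le e^{(1+b/4)t_1}E_-(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
From \eqref{CP} and \eqref{e:F} we compute
\begin{equation}\label{e:Psi}
\del_t\Psi-\del_x\Bigl(\del_x\Psi+\Bigl(\frac bx-v\Bigr)\Psi\Bigr)+2(\del_x\tilde r)\Psi=-F\,\cP[\tilde r].
\end{equation}
The function $e^{-x/2}\Psi$ lies in $C_tL^2_x\cap L^2_tH^1_x$ and has time derivative in $L^2_tH^{-1}_x$. Since $\Psi(t,0)\le0$, its positive part lies in $L^2_tH^1_{0,x}$. Mollification in time, which preserves the sign at $x=0$, gives the chain rule $\dot E_+=2\langle\del_t\Psi,\Psi_+e^{-x}\rangle$.

In case (1) we test \eqref{e:Psi} with $\Psi_+e^{-x}$, first cut off near $0$ and $\infty$. Hardy's inequality for $\Psi_+$ allows us to remove the cut-off. Dropping the terms with $\del_x\tilde r$ and $\cP[\tilde r]$, and integrating by parts, we find
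\[
\dot E_+\le-2\int(\del_x\Psi_+)^2e^{-x}\dd x+\int\Bigl(1+\frac bx-\frac b{x^2}-v\Bigr)\Psi_+^2e^{-x}\dd x\le\Bigl(1+\frac b4\Bigr)E_+ ,
\]
where we used $v\ge0$. In case (2) we have $\Psi(t,0)=0$, and the same argument applies to $-\Psi$.
\end{proof}

A first consequence is an inequality of Li--Yau type \cite{LY}.

\begin{lem}\label{lem:LY}
For all $t>0$ we have $f(t,x)\le\frac x{2t}F(t,x)$ for almost every $x$.
\end{lem}

\begin{proof}
For $0<s'<s$, the function $\tilde r=x/(2(t-s'))$ satisfies $\cP[\tilde r]=v/(2(t-s'))\ge0$. As $s'\uparrow s$ we have $E_+(s)\to0$ by dominated convergence, since $F>0$ almost everywhere on $\{f>0\}$. Lemma~\ref{lem:comp} gives $f\le xF/(2(t-s))$ for $t>s$. Now let $s\to0$.
\end{proof}

\subsection{Uniqueness: Proof of Theorem \ref{thm:unique}}

Write $\theta=\theta_b$, $A=A_b$ and
\[
\bar v(t)=\frac A{\sqrt t},\qquad\bar F(t,y)=\frac1{\sqrt t}\,\cG_b\Bigl(\frac y{\sqrt t}\Bigr),\qquad\bar r(t,y)=\frac1{\sqrt t}\,r\Bigl(\frac y{\sqrt t}\Bigr),
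\]
and extend $\bar r$ by zero to $y<0$. Differentiating \eqref{e:riccati} shows that, for $y>0$, $\bar r$ is annihilated by the operator $\cP$ with $\bar v$ in place of $v$.

\emph{Step 1: Translated barriers.} Let $X$ solve
\begin{equation}\label{e:X}
\dot X=v-\bar v+\frac\theta tX ,
\end{equation}
and let $\tilde r(t,x)=\bar r(t,x-X(t))$. By \eqref{e:r}, $\tilde r$ satisfies the regularity assumptions of Lemma~\ref{lem:comp}. Where $y=x-X>0$, we compute, with $h=h(y/\sqrt t)$,
\begin{align*}
\cP[\tilde r]&=\del_y\bar r\,\Bigl(v-\bar v-\dot X+b\Bigl(\frac1y-\frac1x\Bigr)-\frac{by}h\Bigl(\frac1{y^2}-\frac1{x^2}\Bigr)\Bigr)\\
&=X\,\del_y\bar r\,\Bigl(\frac b{hy^2}\cdot\frac yx\Bigl(h-1-\frac yx\Bigr)-\frac\theta t\Bigr).
\end{align*}
Since $\frac yx(h-1-\frac yx)\le\frac14(h-1)_+^2$, the last bracket is nonpositive by \eqref{e:theta}. Hence $\cP[\tilde r]\ge0$ if $X<0$. If $X>0$, then $\tilde r$ vanishes on $[0,X]$ and has a convex corner at $x=X$, which contributes a negative measure to $\cP[\tilde r]$. In this case $\cP[\tilde r]\le0$ and $\tilde r(t,0)=0$.

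\emph{Step 2: Comparison at record times.} Because $\theta<\frac12$ and $\int_t^{2t}v\lesssim\sqrt t$, the function
\[
V(t)=\int_0^ts^{-\theta}\bigl(v(s)-\bar v(s)\bigr)\dd s
\]
is well defined and locally absolutely continuous on $[0,\infty)$. The solutions of \eqref{e:X} are $t^\theta(V(t)+\mathrm{const})$. We claim that for $t_1>0$
\begin{align}
V(t_1)=\max_{[0,t_1]}V\quad&\Longrightarrow\quad f(t_1,\cdot)\le\bar r(t_1,\cdot)F(t_1,\cdot),\label{e:max}\\
V(t_1)=\min_{[0,t_1]}V\quad&\Longrightarrow\quad f(t_1,\cdot)\ge\bar r(t_1,\cdot)F(t_1,\cdot).\label{e:min}
\end{align}

For \eqref{e:max}, let $\eps>0$ and take $X(t)=t^\theta(V(t)-V(t_1)-\eps)\le-\eps t^\theta$ on $(0,t_1]$. By \eqref{e:r} and $\theta<\frac12$, for all small $s$
\[
\tilde r(s,x)\ge\frac{x+\eps s^\theta}{2s}-\frac A{\sqrt s}\ge\frac x{2s}.
\]
So $E_+(s)=0$ by Lemma~\ref{lem:LY}. Lemma~\ref{lem:comp} gives $f(t_1,x)\le\bar r(t_1,x+\eps t_1^\theta)F(t_1,x)$, and we let $\eps\to0$.

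For \eqref{e:min}, take $X(t)=t^\theta(V(t)-V(t_1)+\eps)\ge\eps t^\theta$. By \eqref{e:r} and \eqref{e:tail},
\[
\Psi_-(s,x)\le\frac x{2s}F(s,x)\,\mathbf 1_{x\ge\eps s^\theta}\lesssim_i\frac1s\Bigl(\frac{s^{1/2-\theta}}\eps\Bigr)^i .
\]
Choosing $i$ large, we see that $E_-(s)\to0$ as $s\to0$. Lemma~\ref{lem:comp} gives $E_-(t_1)=0$, and again we let $\eps\to0$.

\emph{Step 3: The constraint excludes new records.} The conclusion of \eqref{e:max} says that $F(t_1,\cdot)/\bar F(t_1,\cdot)$ is nondecreasing. In particular
\[
\frac{F(t_1,x)}{F(t_1,0)}\ge\frac{\bar F(t_1,x)}{\bar F(t_1,0)}\qquad\text{for all }x>0 .
\]
By \eqref{e:r}, formula \eqref{e:v} also holds for $\bar F$ and $\bar v$. Therefore $v\le\bar v$, that is $\dot V\le0$, almost everywhere on the set where $V$ equals its running maximum $V^*(t)=\max_{[0,t]}V$.

The function $V^*$ is locally absolutely continuous, with $\dot V^*=\dot V\,\mathbf 1_{\{V=V^*\}}$ almost everywhere. Hence $V^*\equiv0$ and $V\le0$. In the same way \eqref{e:min} gives $V\ge0$. So $V\equiv0$ and $v=\bar v$.

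Now both \eqref{e:max} and \eqref{e:min} apply at every time. Thus $F/\bar F$ is constant in $x$, and the mass constraint gives $F=m\bar F$. \qed

\subsection{Self-similar behavior: Proof of Theorem \ref{thm:main}}

Let $2<b\le225$. By Proposition~\ref{prop:theta} and Theorem~\ref{thm:unique}, the limit in Theorem~\ref{thm:limit} is the scaling solution along every subsequence. Hence the convergence holds as $T\to\infty$.

Let $t$ denote the original time. We take $T=\tau(t)$ and $n_T=t^{1/b}$, and evaluate the limit at rescaled time $1$. By \eqref{e:tau}, $\sqrt T/s(t)\to1$. The rescaled measures have bounded total mass and, by \eqref{e:sharp}, uniformly integrable first moments. So $\sqrt T$ may be replaced by $s(t)$, which proves the first statement. The choices $\varphi=1$ and $\varphi(x)=x$ give the limit of $\ell/s$.

In the new time, \eqref{e:sharp} implies $\int_0^{\eps T}|u|\dd\tau\lesssim1+\sqrt{\eps T}$. Together with the weak convergence of $\sqrt T\,u(T\,\cdot)$ on $[\eps,1]$, this yields $\int_0^Tu\dd\tau=(2A_b+o(1))\sqrt T$. Since $\dot\tau\to\bar a$ and $\int_0^T|u|\dd\tau\lesssim\sqrt T$, we obtain in the original time
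\[
\int_0^tu\dd t'=(2A_b+o(1))\frac{\sqrt{\bar a\,t}}{\bar a}=(2A_b+o(1))\frac t{s(t)} .
\]
This completes the proof. \qed

\end{document}
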